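\documentclass[a4paper, reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheoremstyle{repeat}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#3, repeated}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{repeat}
\newtheorem*{repeated-theorem}{Repeat}

\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathbb{N}}
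\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Cont}{\mathbf{Cont}}
\newcommand{\Sat}{\mathbf{Sat}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\ec}{\textup{ec}}
\renewcommand{\sec}{\textup{sec}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\len}{\mathsf{len}}
\renewcommand{\phi}{\varphi}

\title{Cocompact toposes and the scope of positive model theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which toposes classify the existentially closed models of a coherent theory: those with enough points and a cocompact basis. Countable theories correspond to countable bases, and finite theories to recursively enumerable ones. We also characterise the accessible categories that arise from existentially closed models, up to cofinal subcategories, and the automorphism groups of countably categorical positive theories. It follows that positive model theory covers the saturated objects of every Grothendieck abelian category and every topos, but does not cover homogeneous model theory. Finally, we answer a question of Kamsma and Wrigley on locally zero-dimensional toposes.
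\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The classifying topos of a coherent theory can be recognised without knowing the theory: it has a generating set of compact objects that is closed under finite limits \cite[Theorem D3.3.1]{elephant}. This tells us exactly how far coherent logic reaches once arbitrary changes of sorts and relations are allowed. Positive model theory uses the same logic, but keeps only the existentially closed (e.c.) models of a theory, and so reaches many classes that are not elementary.

Kamsma and Wrigley \cite{KW} began the study of the topos $\Set[T^{\ec}]$ that classifies the e.c.\ models of a coherent theory $T$, and asked what it looks like. Their main theorem singles it out among the subtoposes of $\Set[T]$, and so presupposes $T$. We consider the absolute form of the question. Given only a topos, a category or a group, when does it come from the e.c.\ models of some coherent theory?

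\textbf{Main results.}
Our first theorem gives the answer for toposes.
\begin{theorem}\label{main-topos}
A topos $\E$ is equivalent to $\Set[T^{\ec}]$
\begin{enumerate}[label=(\roman*)]
\item for some coherent theory $T$ if and only if $\E$ has enough points and a cocompact basis,
\item for some countable coherent theory $T$ if and only if $\E$ has a countable cocompact basis,
\item for some finite coherent theory $T$ if and only if $\E$ has a recursively enumerable cocompact basis.
\end{enumerate}
\end{theorem}
The precise definitions are in Section \ref{sec:bases}. In outline:
\begin{enumerate}
\item A basis consists of generating objects and subobjects, closed under the operations of regular logic.
\item It is cocompact if the basic subobjects are complemented, and every cover by their \emph{complements} has a finite subcover.
\item A theory is finite if both its signature and its set of axioms are.
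\end{enumerate}
By (iii), every recursively axiomatised first-order theory, such as Peano arithmetic or ZFC, has the same classifying topos as the e.c.\ models of a finite theory.

If we only care about sufficiently saturated models, no basis has to be chosen. Call a category \emph{compact} if a diagram in it has a cocone whenever all its finite subdiagrams do. Write $\Sat_\kappa(T)$ for the category of $\kappa$-saturated e.c.\ models of $T$.
\begin{theorem}\label{main-category}
The following are equivalent for an accessible category $\K$:
\begin{enumerate}[label=(\roman*)]
\item some cofinal full subcategory of $\K$ is equivalent to $\Sat_\kappa(T)$, for a coherent theory $T$ and a regular cardinal $\kappa$,
\item some cofinal full subcategory of $\K$ is accessible and compact.
\end{enumerate}
\end{theorem}
These conditions hold for the category of monomorphisms in any topos or Grothendieck abelian category (Corollary \ref{grothendieck}). They fail for a class of relational structures with amalgamation and arbitrarily large homogeneous models (Proposition \ref{trees}). So homogeneous model theory \cite{shelah} is strictly more general than positive model theory, even up to equivalence of categories of saturated models.

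In first-order logic, the automorphism groups of countably categorical theories are the oligomorphic groups. Call a closed subgroup of $S_\infty$ \emph{positive} if it is isomorphic, as a topological group, to the automorphism group of the countable e.c.\ model of a countably categorical coherent theory. Here theories are countable and have the joint continuation property, as in \cite[Section 9]{KW}.
\begin{theorem}\label{main-group}
A closed subgroup $G$ of $S_\infty$ is positive if and only if it has a cocompact basis of open subgroups. All locally Roelcke precompact groups and all balanced groups are positive, but some metabelian groups are not. The set of positive groups is not analytic, and so not Borel.
\end{theorem}

The closest earlier results are the following. For toposes of sheaves on a space, Theorem \ref{main-topos}(i) is essentially Hochster's description of minimal prime spectra \cite{hochster}. Ben-Yaacov \cite{benyaacov} recovers a positive theory from a concrete category, or a type space functor, whose types are already equipped with suitable compact topologies; see also \cite{haykazyan, kamsma}. Our arguments owe much to that idea, but in Theorem \ref{main-category} neither underlying sets nor topologies are given. Coding an axiom scheme by finitely many axioms with extra predicates goes back to Kleene \cite{kleene} and Craig and Vaught \cite{craigvaught}. What is new in Theorem \ref{main-topos}(iii) is that the coding can be made to leave the topos unchanged. The locally Roelcke precompact case of Theorem \ref{main-group} is close to Hrushovski's local logic \cite{hrushovski}.

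Theorem \ref{main-topos} quantifies over bases, and we have not been able to eliminate this quantifier. We do show that the criterion cannot be replaced by a condition on the category of points (Remark \ref{points-do-not-decide}), nor by a Borel one.

\textbf{Overview.}
Section \ref{sec:preliminaries} collects the background. Section \ref{sec:bases} introduces cocompact bases and proves the first two parts of Theorem \ref{main-topos}, and Section \ref{sec:finite} proves the third. Theorem \ref{main-category} is proved in Section \ref{sec:categories}. Section \ref{sec:groups} treats atomic toposes and positive groups. Section \ref{sec:counterexamples} contains the counterexamples, and ends with a negative answer to \cite[Question 6.9]{KW}.

\section{Preliminaries and notation}\label{sec:preliminaries}
\subsection{Conventions}
All toposes are Grothendieck toposes. Signatures are many-sorted and sorts may be empty. Models are in $\Set$ unless we say otherwise. A \emph{regular} formula is built from atomic formulas using $\top$, $\wedge$ and $\exists$. Every geometric formula is equivalent to a disjunction of regular ones, and the disjunction is finite if the formula is coherent. We say that $T$ \emph{refutes} $\phi(x)$ if it proves $\phi(x) \vdash_x \bot$.

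\subsection{Existentially closed models}
An \emph{immersion} is a homomorphism that reflects the satisfaction of regular formulas. In particular, it is injective. A model of a coherent theory $T$ is \emph{e.c.}\ if every homomorphism from it to a model of $T$ is an immersion. It is \emph{$\kappa$-saturated} if it realises every finitely satisfiable set of coherent formulas in finitely many variables with fewer than $\kappa$ parameters.
\begin{fact}[{\cite{BYP}, see also \cite[Section 3]{KW}}]\label{ec-facts}
Let $T$ be a coherent theory.
\begin{enumerate}[label=(\roman*)]
\item A model $M$ is e.c.\ if and only if, whenever $\phi$ is regular and $M \not\models \phi(a)$, there is a regular $\psi$ such that $M \models \psi(a)$ and $T$ refutes $\phi \wedge \psi$.
\item For every $\kappa$, every model has a homomorphism to a $\kappa$-saturated e.c.\ model.
\item The theory $\{\phi \vdash_x \bot \mid \phi \text{ is regular and } T \text{ refutes } \phi\}$ has the same e.c.\ models as $T$.
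\end{enumerate}
\end{fact}
Let $T^{\sec}$ be obtained from $T$ by adding, for each regular $\phi(x)$, the sequent
\[
\top \vdash_x \phi(x) \vee \bigvee \{\psi(x) \text{ regular} \mid T \text{ refutes } \phi \wedge \psi\}.
\]
Its models are the e.c.\ models of $T$. Let $T^{\ec}$ consist of all geometric sequents that hold in these models. We have inclusions of subtoposes
\[
\Set[T^{\ec}] \subseteq \Set[T^{\sec}] \subseteq \Set[T],
\]
and $\Set[T^{\ec}]$ is the largest subtopos of $\Set[T^{\sec}]$ with enough points.

\subsection{Classifying toposes}
\begin{fact}\label{topos-facts}
Let $S$ be a geometric theory with generic model $U$.
\begin{enumerate}[label=(\roman*)]
\item The objects $\phi(U)$, for geometric $\phi$, generate $\Set[S]$ and include all subobjects of finite products of sorts \cite[Sections D1.4 and D3.1]{elephant}.
\item If $S$ has a countable signature and countably many axioms, using only countable disjunctions, then $\Set[S]$ has enough points \cite[Theorem 6.2.4]{makkaireyes}.
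\end{enumerate}
\end{fact}
We need the standard converse to (i). For a structure $U$ in a topos, let $\Th(U)$ be the set of geometric sequents valid in $U$.
\begin{lemma}\label{generic}
Let $U$ be a structure in $\E$. If the objects $\phi(U)$ generate $\E$ and include all subobjects of finite products of sorts, then $\E$ classifies $\Th(U)$, with generic model $U$.
\end{lemma}
\begin{proof}
The graph of an arrow $\phi(U) \to \psi(U)$ is a subobject of a product of sorts, so it is definable. Hence the geometric syntactic category of $\Th(U)$ is equivalent to the full subcategory of $\E$ on the objects $\phi(U)$. Its covers correspond to the jointly epimorphic families. Since this subcategory generates $\E$, the comparison lemma applies.
\end{proof}

\section{Cocompact bases}\label{sec:bases}
\begin{definition}\label{basis}
A \emph{basis} for a topos $\E$ consists of a set $\X$ of objects, called \emph{sorts}, and a set $\B_X$ of \emph{basic} subobjects of each product $X = X_1 \times \dots \times X_n$ of sorts, where $n \geq 0$, such that:
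\begin{enumerate}[label=(\roman*)]
\item the basic subobjects generate $\E$, and every subobject of $X$ is a union of basic ones;
\item $X$ is basic, and basic subobjects are closed under binary intersections, and under images and inverse images along those arrows between products of sorts whose components are projections.
\end{enumerate}
The basis is \emph{cocompact} if, in addition:
\begin{enumerate}[label=(\roman*), resume]
\item every basic subobject is complemented;
\item if $X = \bigvee_{i \in I} \neg A_i$ with all $A_i \in \B_X$, then $X = \bigvee_{i \in J} \neg A_i$ for some finite $J \subseteq I$.
\end{enumerate}
\end{definition}
Given (iii), the conclusion of (iv) says that $\bigwedge_{i \in J} A_i = 0$.

A basis determines a signature, with a relation symbol for each basic subobject, and a tautological structure $U$ in $\E$. By (ii), the basic subobjects are exactly the interpretations of regular formulas in $U$. We call the basis \emph{countable} if this signature is. We call it \emph{recursively enumerable} if the sorts and basic subobjects can be enumerated, possibly with repetitions, so that the signature is computable and the set of regular formulas $\phi$ with $\phi(U) = 0$ is recursively enumerable.

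\begin{example}
If there are no sorts, then $\E$ is localic. For a space $Y$, a cocompact basis of $\Sh(Y)$ with no sorts is a basis of clopen sets, closed under finite intersections, in which every subfamily with the finite intersection property has a common point. The cylinder sets of a closed subspace of $\N^\N$, together with the empty set, form such a basis.
\end{example}

The following proposition does not assume that there are enough points.
\begin{proposition}\label{sandwich}
A topos $\E$ has a cocompact basis if and only if there is a coherent theory $T$ such that $\E$ is equivalent to a subtopos lying between $\Set[T^{\ec}]$ and $\Set[T^{\sec}]$.
\end{proposition}
\begin{proof}
Suppose that $\Set[T^{\ec}] \subseteq \E \subseteq \Set[T^{\sec}]$, and let $U$ be the image in $\E$ of the generic model. By Fact \ref{topos-facts}(i), the interpretations of regular formulas in $U$ form a basis. They are complemented because $U$ satisfies $T^{\sec}$.

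Let $(\phi_i(x))_{i \in I}$ be regular formulas such that no finite intersection of the $\phi_i(U)$ is $0$. Then $T$ refutes no finite conjunction of them. By compactness and Fact \ref{ec-facts}(ii), some tuple in an e.c.\ model satisfies them all. This model is a point of $\E$, and inverse image functors preserve unions and complements of complemented subobjects. So the $\neg\phi_i(U)$ do not cover, and the basis is cocompact.

Conversely, fix a cocompact basis with tautological structure $U$, and put
\[
T = \{\phi \vdash_x \bot \mid \phi \text{ is regular and } \phi(U) = 0\}.
\]
By Lemma \ref{generic}, $\E$ classifies $\Th(U)$. So it suffices to show $T^{\sec} \subseteq \Th(U) \subseteq T^{\ec}$.

For regular $\phi$, the complement of $\phi(U)$ is a union of basic subobjects $\psi(U)$, and $T$ refutes each $\phi \wedge \psi$. This gives the first inclusion.

For the second, let $\phi \vdash_x \bigvee_{i \in I} \psi_i$ be valid in $U$, with $\phi$ and the $\psi_i$ regular. Suppose that a tuple $a$ in an e.c.\ model $M$ of $T$ satisfies $\phi$ and none of the $\psi_i$. By Fact \ref{ec-facts}(i) there are regular $\chi_i$ such that $M \models \chi_i(a)$ and $T$ refutes $\psi_i \wedge \chi_i$. Then $\psi_i(U) \leq \neg\chi_i(U)$. Writing $X$ for the product of the sorts of $x$, we get
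\[
X = \neg\phi(U) \vee \phi(U) \leq \neg\phi(U) \vee \bigvee_{i \in I} \neg\chi_i(U).
\]
By cocompactness, $\phi(U) \wedge \bigwedge_{i \in J} \chi_i(U) = 0$ for some finite $J$. So $T$ refutes a formula that $a$ satisfies, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-topos}(i) and (ii)]
The topos $\Set[T^{\ec}]$ has enough points, and it has a cocompact basis by Proposition \ref{sandwich}. That basis is countable if $T$ is.

Conversely, let $\E$ have a cocompact basis, and let $T$ be the theory constructed above. If $\E$ has enough points, then it is contained in $\Set[T^{\ec}]$, and hence equal to it. If the basis is countable, then Fact \ref{topos-facts}(ii) applies to $T^{\sec}$. So $\Set[T^{\sec}] = \Set[T^{\ec}]$, and both equal $\E$.
\end{proof}

\begin{example}
The hypothesis on points in Theorem \ref{main-topos}(i) cannot be dropped. Let $T$ have propositional symbols $p_{\alpha,n}$ for $\alpha < \omega_1$ and $n \in \N$, and let it refute $p_{\alpha,n} \wedge p_{\alpha,m}$ for $n \neq m$. Then $T^{\sec}$ is equivalent to $T$ together with the sequents $\top \vdash \bigvee_n p_{\alpha,n}$. So $\Set[T^{\sec}]$ is the topos of sheaves on the localic product of $\omega_1$ copies of $\N$. This locale is Lindel\"of, being a product of regular Lindel\"of locales \cite{dowkerstrauss}. Its space of points $\N^{\omega_1}$ is regular but not normal \cite{stone}, and hence is not Lindel\"of. So the topos has a cocompact basis but does not have enough points.
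\end{example}

\section{Finite theories}\label{sec:finite}
Coding infinitely many axioms by finitely many requires numbers and lists. In first-order logic these have nonstandard interpretations, which change the class of models. We provide a point onto which all nonstandard elements can be collapsed. Since homomorphisms out of an e.c.\ model are injective, such a model then has nothing to collapse.
\begin{theorem}\label{finite}
Let $T$ be a recursively enumerable coherent theory in a computable relational signature. Then there is a finite coherent theory $T'$ such that $\Set[(T')^{\ec}] \simeq \Set[T^{\ec}]$.
\end{theorem}
We use the following observation twice. Let $M \mapsto M^+$ and $N \mapsto N^-$ be constructions between the structures of two theories that make sense in any topos and commute with inverse image functors. Suppose that both preserve e.c.\ models in $\Set$, and that on these there are geometrically definable isomorphisms $(M^+)^- \cong M$ and $(N^-)^+ \cong N$. The classifying toposes of the e.c.\ models have enough points, so the corresponding statements hold for their generic models. Hence these toposes are equivalent.
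\begin{proof}
\emph{Step 1: reduction to one sort.} Replace the sorts by disjoint unary predicates. Add axioms saying that the relations respect the sorts, and relativise the axioms of $T$. Add one further predicate, which is inhabited and disjoint from the others.

For $M \models T$, let $M^+$ be the disjoint union of its sorts and one point $*$ in the new predicate. A model $N$ of the new theory has a reduct $N^- \models T$. It maps onto $(N^-)^+$ by sending every element outside the old sorts to $*$. A homomorphism $h$ is an immersion if and only if $h^+$ is. So the e.c.\ models of the new theory are the $M^+$ with $M$ e.c., and the observation applies.

We may thus assume that $T$ has one sort $X$. By Fact \ref{ec-facts}(iii), and after eliminating equalities by substitution, we may also assume that its axioms are of the form $\phi \vdash_x \bot$, with $\phi$ a conjunction of atomic formulas other than equalities.

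\emph{Step 2: finitely many shapes of axioms.} Enumerate all such conjunctions as $(\phi_a)_{a \in \N}$, each with a context that is split into a left and a right list of variables. We arrange that the lengths of the two lists are primitive recursive in $a$. Write $R_a$ for a relation symbol standing for $\phi_a$, and $x\ell$ for the list with head $x$ and tail $\ell$. Consider the following schemes:
\begin{align*}
R_a(x\ell; \ell') &\dashv\vdash R_b(\ell; x\ell'), & R_a(xy\ell; \ell') &\dashv\vdash R_b(yx\ell; \ell'),\\
R_a(xx\ell; \ell') &\dashv\vdash R_b(x\ell; \ell'), & R_a(\ell; \ell') &\dashv\vdash R_b(x\ell; \ell'),\\
R_a(\ell; \ell') \wedge R_b(\ell; \ell') &\dashv\vdash R_c(\ell; \ell'), & \top &\vdash R_a(\nil; \nil),\\
R_a(\ell; \ell') &\vdash \bot.
\end{align*}
Call an instance \emph{correct} if the lengths match and $T$ proves it when each $R_a$ is read as $\phi_a$. The first four schemes allow variables to be rearranged, identified and added. The next two build conjunctions, and the last expresses the axioms of $T$. So a family of relations $(R_a)$ of the right arities satisfies all correct instances if and only if it is $(\phi_a(M))$ for a model $M$ of $T$.

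For each scheme, the index tuples of the correct instances form a recursively enumerable set. We omit the scheme if this set is empty, and otherwise enumerate the set by primitive recursive functions. Let $\mathcal{F}$ be a finite set of primitive recursive functions that contains these, the two length functions, and all functions used in their definitions.

\emph{Step 3: the finite theory.} The theory $T'$ has sorts $X$, $\mathsf{N}$ and $\mathsf{L}$. The last two each have a constant $\infty$. There are constants $0 : \mathsf{N}$ and $\nil : \mathsf{L}$, and function symbols $s : \mathsf{N} \to \mathsf{N}$, $\len : \mathsf{L} \to \mathsf{N}$ and $(x,\ell) \mapsto x\ell$. The relation symbols are $R$ on $\mathsf{N} \times \mathsf{L} \times \mathsf{L}$, and a symbol for the graph of each $f \in \mathcal{F}$. The first group of axioms is:
\begin{gather*}
s\infty = \infty, \qquad sn = 0 \vdash \bot, \qquad sn = sm \vdash n = m,\\
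x\infty = \infty, \qquad \len(\infty) = \infty, \qquad \len(\nil) = 0, \qquad \len(x\ell) = s\,\len(\ell),\\
\top \vdash \ell = \nil \vee \ell = \infty \vee \exists x \exists \ell' (\ell = x\ell'),\\
x\ell = x'\ell' \vdash (x = x' \wedge \ell = \ell') \vee \ell = \infty.
\end{gather*}
The second group consists of:
\begin{enumerate}[label=(\alph*)]
\item the Horn clauses expressing the definition of each $f \in \mathcal{F}$ in terms of graphs, and the single-valuedness of each graph;
\item the statement that $R(a,\ell,\ell')$ forces $\ell$ and $\ell'$ to have the lengths assigned to $a$;
\item for each scheme, the statement that it holds whenever its indices are the values of its enumerating functions at some $k$, where $R_a(\ell;\ell')$ is read as $R(a,\ell,\ell')$.
\end{enumerate}
These are sequents without quantifiers. We weaken each of them by adding to its conclusion a disjunct $v = \infty$ for every variable $v$ of sort $\mathsf{N}$ or $\mathsf{L}$ that occurs in it.

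For $M \models T$, let $M^+$ have sorts $M$, $\N \sqcup \{\infty\}$ and $M^{<\omega} \sqcup \{\infty\}$. Interpret the symbols as intended, and let each relation hold whenever one of its arguments is $\infty$. Then $M^+ \models T'$.

\emph{Step 4: the e.c.\ models of $T'$.} Let $N \models T'$. Call the numerals $s^n0$, and the lists whose length is a numeral, \emph{standard}. By the first group of axioms, the numerals are distinct from each other and from $\infty$. By induction on length, the standard lists are in bijection with the finite sequences in $X$. Moreover, $sn$ is standard if and only if $n$ is, and $x\ell$ is standard if and only if $\ell$ is.

The weakening has no effect on standard elements. So, by (a), the graph symbols restrict to the true graphs on numerals. By (b), (c) and Step 2, the restriction of $R$ to standard elements comes from a model $N^-$ of $T$ on $X$. Hence there is a surjective homomorphism
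\[
c : N \to (N^-)^+
\]
that fixes $X$ and the standard elements and sends everything else to $\infty$. If $N$ is e.c., then $c$ is an immersion, and thus an isomorphism. Its graph is then geometrically definable.

Every homomorphism $M_1^+ \to M_2^+$ is $h^+$ for a unique $h : M_1 \to M_2$. We claim that $h$ is an immersion if and only if $h^+$ is. One direction holds because the relations of $M_1$ are definable in $M_1^+$ by atomic formulas. For the other, take a regular formula with parameters in $M_1^+$ and witnesses in $M_2^+$. Fix the witnesses of sort $\mathsf{N}$, and the lengths in $\N \sqcup \{\infty\}$ of the witnesses of sort $\mathsf{L}$. What remains is a regular formula about elements of $X$ and entries of lists, and $h$ reflects it.

It follows that $M$ is e.c.\ if $M^+$ is. Conversely, let $M$ be e.c.\ and let $g : M^+ \to N$ be a homomorphism to a model of $T'$. Then $cg$ is an immersion by the claim, and so is $g$. Thus $M^+$ is e.c., and the observation applies.
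\end{proof}

\begin{repeated-theorem}[Theorem \ref{main-topos}(iii)]
A topos $\E$ is equivalent to $\Set[T^{\ec}]$ for some finite coherent theory $T$ if and only if $\E$ has a recursively enumerable cocompact basis.
\end{repeated-theorem}
\begin{proof}
If $T$ is finite, enumerate the basis from Proposition \ref{sandwich} by regular formulas. By Fact \ref{ec-facts}(ii), a regular formula is interpreted by $0$ in $\Set[T^{\ec}]$ if and only if $T$ refutes it, and this condition is recursively enumerable.

Conversely, for a recursively enumerable cocompact basis, the theory $T$ built in Proposition \ref{sandwich} is recursively enumerable. We have $\E \simeq \Set[T^{\ec}]$ by the proof of part (ii), so Theorem \ref{finite} applies.
\end{proof}

\begin{corollary}
For every recursively axiomatised first-order theory $S$ there is a finite coherent theory $T$ such that $\Set[T^{\ec}]$ classifies the Morleyisation of $S$. In particular, the category of models of $S$ and elementary embeddings is equivalent to the category of e.c.\ models of $T$.
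\end{corollary}
\begin{proof}
The Morleyisation is recursively enumerable, and we may take it to be relational. All its models are e.c., and its classifying topos has enough points. Apply Theorem \ref{finite}.
\end{proof}

\section{Compact categories}\label{sec:categories}
We refer to \cite{AR} for accessible categories.
\begin{definition}
A category is \emph{compact} if a diagram in it, indexed by a small graph, has a cocone whenever its restriction to each finite subgraph does. A full subcategory of $\K$ is \emph{cofinal} if every object of $\K$ has an arrow to one of its objects. An object $M$ is \emph{$\kappa$-saturated} if every arrow $A \to M$ extends along every arrow $A \to B$, where $A$ and $B$ are $\kappa$-presentable.
\end{definition}

\begin{lemma}\label{ec-compact}
The category of e.c.\ models of a coherent theory $T$ is compact. The category $\Sat_\kappa(T)$ is compact and accessible.
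\end{lemma}
\begin{proof}
Given a diagram of models, name all their elements by constants. Add to $T$ the atomic sentences true in each model, and the equations identifying each element with its images under the arrows of the diagram. If the finite subdiagrams have cocones, then this theory has a model by the compactness theorem. By Fact \ref{ec-facts}(ii) it has one that is a $\kappa$-saturated e.c.\ model of $T$, and this gives a cocone.

The objects of $\Sat_\kappa(T)$ are axiomatised by $T^{\sec}$ and the sentences
\[
\forall y \Big( \bigwedge_{\Phi_0 \subseteq \Phi \text{ finite}} \exists x \bigwedge \Phi_0 \;\to\; \exists x \bigwedge \Phi \Big),
\]
where $\Phi(x,y)$ ranges over sets of coherent formulas with $x$ finite and $|y| < \kappa$. These are implications between infinitary positive existential formulas, so the category is accessible \cite[Theorem 5.35]{AR}.
\end{proof}

\begin{proposition}\label{representation}
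Let $\K$ be a compact $\kappa$-accessible category. There is a coherent theory $T$ such that $\Sat_\kappa(T)$ is equivalent to a cofinal full subcategory of $\K$. If $\K$ has amalgamation and all its arrows are monic, then this subcategory consists of the $\kappa$-saturated objects.
\end{proposition}
\begin{proof}
Let $\A$ be a skeleton of the $\kappa$-presentable objects. Take a sort $X_A$ for each $A \in \A$, and a function symbol $f^* : X_B \to X_A$ for each $f : A \to B$ in $\A$. An object $M$ of $\K$ gives a structure $\widehat{M}$, in which $X_A$ is $\K(A,M)$ and $f^*$ is precomposition. Since $\A$ is dense, $M \mapsto \widehat{M}$ is full and faithful. Let $T$ refute the regular formulas that are satisfied in no $\widehat{M}$.

We first show that every model $N$ of $T$ has a homomorphism to some $\widehat{M}$. Form a diagram in $\K$ with a vertex for each element $x$ of $N$, labelled by $A$ if $x$ has sort $X_A$, and with an edge labelled by $f$ from $f^*x$ to $x$. Its cocones with vertex $M$ are exactly the homomorphisms $N \to \widehat{M}$. A finite subdiagram corresponds to a finite system of equations that is solved in $N$. So $T$ does not refute this system, and it is solved in some $\widehat{M}$. By compactness of $\K$, the whole diagram has a cocone.

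Now let $N$ be a $\kappa$-saturated e.c.\ model. Then $N$ is immersed in some $\widehat{M'}$, and so is a subpresheaf of it. We claim that the category of elements of $N$ is $\kappa$-filtered. A diagram in it with fewer than $\kappa$ objects $x_i$ and fewer than $\kappa$ arrows has a cocone $(f_i)$ in $\A/M'$. The equations $f_i^* y = x_i$ are thus solvable in $\widehat{M'}$. Hence they are finitely solvable in $N$, and solvable in $N$ by saturation. Any solution gives a cocone with the same legs, proving the claim.

Let $M$ be the colimit in $\K$ of this $\kappa$-filtered diagram. As the objects of $\A$ are $\kappa$-presentable, $N \cong \widehat{M}$. So $\Sat_\kappa(T)$ is equivalent to a full subcategory of $\K$. It is cofinal by Fact \ref{ec-facts}(ii).

Finally, assume that $\K$ has amalgamation and that its arrows are monic. Suppose that $\widehat{M}$ is e.c. Given $f : A \to B$ in $\A$ and $x : A \to M$, amalgamation gives $M \to M'$ such that $f^*y = x$ is solvable in $\widehat{M'}$. It is then solvable in $\widehat{M}$. So $M$ is $\kappa$-saturated.

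Conversely, let $M$ be $\kappa$-saturated and let $M \to M'$ be an arrow. Take a tuple $a$ of length less than $\kappa$ in $\widehat{M}$ and a finite tuple $b$ in $\widehat{M'}$. Factor $a$ through some $A \to M$, and then factor $b$ and $A \to M'$ through some $B \to M'$, with $A, B \in \A$. By saturation there is $g : B \to M$ over $A$. Let $b'$ be the resulting copy of $b$ in $\widehat{M}$.

Suppose that a regular formula holds of $(a,b)$ in $\widehat{M'}$. Its witnesses factor through some $B' \to M'$, with $B' \in \A$, through which $B \to M'$ also factors. The equations in the formula already hold in $\widehat{B'}$, because $B' \to M'$ is monic. Extending $g$ to $B'$ shows that the formula holds of $(a,b')$ in $\widehat{M}$.

Every homomorphism from $\widehat{M}$ to a model of $T$ can be continued to some $\widehat{M'}$. So taking $b$ empty shows that $\widehat{M}$ is e.c. A finitely satisfiable set of formulas over $a$ is realised by some $b$ in some such $\widehat{M'}$, and is then realised by $b'$. So $\widehat{M}$ is $\kappa$-saturated.
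\end{proof}

\begin{proof}[Proof of Theorem \ref{main-category}]
Lemma \ref{ec-compact} gives (i) $\Rightarrow$ (ii). For the converse, apply Proposition \ref{representation} to the subcategory in (ii).
\end{proof}

\begin{corollary}\label{grothendieck}
Let $\C$ be a topos or a Grothendieck abelian category, and let $\K$ consist of its objects and monomorphisms. For arbitrarily large regular $\kappa$, the category of $\kappa$-saturated objects of $\K$ is equivalent to $\Sat_\kappa(T)$ for some coherent theory $T$.
\end{corollary}
\begin{proof}
In $\C$, directed colimits are exact and monomorphisms are stable under pushout. So $\K$ has directed colimits and amalgamation. For arbitrarily large regular $\kappa$, every object is the $\kappa$-directed union of its $\kappa$-presentable subobjects, and $\K$ is then $\kappa$-accessible.

Let $D$ be a diagram in $\K$ whose finite subdiagrams have cocones. The colimit in $\C$ of each finite subdiagram then has monic coprojections. The colimit of $D$ is the directed colimit of these colimits, so its coprojections are monic too. Hence $\K$ is compact, and Proposition \ref{representation} applies.
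\end{proof}

\section{Atomic toposes and positive groups}\label{sec:groups}
In this section, $G$ is a closed subgroup of $S_\infty$, and $\Cont(G)$ is the topos of sets with a continuous $G$-action. In this topos all subobjects are complemented. So a basis is cocompact exactly when every family of basic subsets of a product of sorts with the finite intersection property has a common element.
\begin{definition}
Let $\V$ be a neighbourhood basis of the identity consisting of open subgroups. Let $M_\V$ be the structure with sorts $G/V$ for $V \in \V$, whose relations are all the orbits on finite products of sorts. We call $\V$ \emph{cocompact} if, on each finite product of sorts, every family of relations defined by regular formulas in $M_\V$ that has the finite intersection property has non-empty intersection.
\end{definition}

\begin{proposition}\label{group-criterion}
The following are equivalent:
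\begin{enumerate}[label=(\roman*)]
\item $G$ is positive,
\item $\Cont(G) \simeq \Set[T^{\ec}]$ for some coherent theory $T$,
\item $G$ has a cocompact basis of open subgroups.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) $\Rightarrow$ (ii). Let $T$ witness (i), with countable e.c.\ model $M$. By \cite[Lemma 9.6 and Theorem 9.7]{KW}, $\Set[T^{\ec}]$ is atomic and two-valued. It is therefore equivalent to $\Cont(\Aut(M))$, see \cite{caramello-galois}.

(ii) $\Rightarrow$ (iii). By Theorem \ref{main-topos}, $\Cont(G)$ has a cocompact basis. An orbit in a product of sorts is a union of basic subobjects, and so is itself basic. Let $\V$ consist of the stabilisers of elements of such orbits. These orbits generate the topos, so $\V$ is a neighbourhood basis. Identify each $G/V$ with the corresponding orbit. Every relation defined by a regular formula in $M_\V$ is then basic, so $\V$ is cocompact.

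(iii) $\Rightarrow$ (i). We may shrink $\V$ to be countable. The regular formulas of $M_\V$ then give a countable cocompact basis of $\Cont(G)$. So $\Cont(G) \simeq \Set[T^{\ec}]$ for a countable $T$, and the forgetful point corresponds to the countable e.c.\ model $M_\V$, expanded by definable relations. By \cite[Lemma 9.6 and Theorem 9.7]{KW}, $T$ has the joint continuation property and is countably categorical. Finally, $G$ embeds topologically as a dense subgroup of $\Aut(M_\V)$. As $G$ is Polish, this subgroup is closed.
\end{proof}

Recall that $G$ is \emph{locally Roelcke precompact} if it has an open subgroup $U$ such that $V \backslash U / V$ is finite for all open $V \leq U$. This includes the oligomorphic and the locally compact groups. It is \emph{balanced} if it has a neighbourhood basis of open normal subgroups.

\begin{proposition}\label{positive-examples}
If $G$ is locally Roelcke precompact or balanced, then it is positive.
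\end{proposition}
\begin{proof}
In the first case, let $\V$ consist of the open subgroups of $U$. Call a conjunction of atomic formulas \emph{connected} if any two of its variables are linked by a chain of its conjuncts. We claim that the solutions of a connected conjunction form finitely many orbits.

Order the conjuncts so that each after the first shares a variable with an earlier one. Let $a$ solve the earlier conjuncts, and let $x$ be its value at a variable shared with the next. The solutions of that conjunct with value $x$ at this variable form at most one $G_x$-orbit. Since $G_x$ is conjugate to an open subgroup of $U$, its open subgroup $G_a$ has finitely many orbits on that set. The claim follows by induction.

Now take a family of regular formulas with the finite intersection property. Consider the partition of the free variables generated by being linked in some member of the family. Finitely many members generate this partition. By the claim, their conjunction defines a product $\prod_k P_k$ over the blocks of the partition, with each $P_k$ a finite union of orbits. Every other member cuts out a product of invariant subsets of the $P_k$. There are only finitely many such sets, so the intersection of the family is a finite intersection, and is non-empty.

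In the second case, let $\V$ be a chain $N_0 \geq N_1 \geq \dots$ of normal subgroups, and put $N_{-1} = G$. In a product $\prod_i G/N_{l_i}$, consider the subgroups
\[
D_k = \{ x \mid x_i \equiv x_j \bmod N_{k(i,j)} \text{ for all } i,j \},
\]
where $k$ is symmetric and $-1 \leq k(i,j) \leq \min(l_i,l_j)$. There are finitely many of them, and they are closed under intersections. Each orbit is a right coset of the one with $k(i,j) = \min(l_i,l_j)$.

These subgroups are also closed under projections. Indeed, we may assume that $k(i,m) \geq \min(k(i,j),k(j,m))$. A tuple that satisfies the congruences not involving $j$ can then be completed by choosing $x_j \equiv x_i \bmod N_{k(i,j)}$, where $i \neq j$ maximises $k(i,j)$.

So every non-empty relation defined by a regular formula is a right coset of some $D_k$. Two cosets of the same subgroup that meet are equal. Hence a family with the finite intersection property is finite.
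\end{proof}

\section{Counterexamples}\label{sec:counterexamples}
\subsection{A metabelian group}
Let $A$ be the closure of the group of integer polynomials in $\Z^\Z$, with the topology of pointwise convergence. Let $t$ act on $A$ by $(tat^{-1})(i) = a(i-1)$. The group $G = A \rtimes \langle t \rangle$ is a closed group of permutations of $\Z \times \Z$.
\begin{proposition}\label{metabelian}
The group $G$ is not positive.
\end{proposition}
\begin{proof}
For finite $F \subseteq \Z$, let $A_F$ consist of the elements of $A$ that vanish on $F$. Let $\V$ be any basis of open subgroups. Choose $V \in \V$ and a finite $F$ with $A_F \leq V \leq A_{\{0\}}$. Put $V_n = t^nVt^{-n}$ and $B_n = V + V_n$, so that $A_{F+n} \leq V_n \leq A_{\{n\}}$.

Choose $n_0 \geq 1$ such that $F + n$ is disjoint from $F$ for all $n \geq n_0$. For such $n$ and each $i \in F$, some integer polynomial vanishes on $F+n$ and on $F \setminus \{i\}$ but not at $i$. Since $A/A_F$ embeds in $\Z^F$, the subgroup $B_n$ has finite index in $A$. On the other hand, $a(0) \equiv a(n) \bmod n$ for all $a \in A$. So $n$ divides $a(0)$ for all $a \in B_n$, and the index of $B_n$ is at least $n$.

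The subgroups $C_m = \bigcap_{n_0 \leq n \leq m} B_n$ thus have finite but unbounded index. So there are uncountably many descending sequences of cosets $(a_m + C_m)_m$. As $A/V$ is countable and $V \leq C_m$, one of these sequences has empty intersection.

For $a \in A$, consider the following regular formula on $G/V \times G/V$:
\[
\exists z \big( (x,z) \in G \cdot (V, t^nV) \;\wedge\; (y,z) \in G \cdot (aV, t^nV) \big).
\]
The stabiliser of $t^nV$ is $V_n$. So for $x = V$, the formula says that $y \in (a + B_n)/V$. Taking conjunctions, each $(a_m + C_m)/V$ is the fibre over $V$ of a relation defined by a regular formula. These relations are $G$-invariant and $G$ is transitive on $G/V$. They therefore have the finite intersection property and empty intersection. So $\V$ is not cocompact.
\end{proof}

\begin{remark}\label{points-do-not-decide}
This group has an open abelian subgroup, so it admits a complete left-invariant metric. By Gao's theorem \cite{gao}, all points of $\Cont(G)$ are then isomorphic and their endomorphisms are invertible. So its category of points is the abstract group $G$. The topos of all $G$-sets has the same category of points. That topos does classify the e.c.\ models of a coherent theory: take $G$ as the only sort and argue as in the balanced case of Proposition \ref{positive-examples}. So whether a topos is of the form $\Set[T^{\ec}]$ is not determined by its category of points.
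\end{remark}

\subsection{Homogeneous classes}
Let $\tau \subseteq \N^{<\omega}$ be a non-empty tree. A \emph{$\tau$-structure} is a set with a colour $c(w) \in \tau$ for each element, a colour $c(xyz) \in \tau$ for each three-element subset, and a relation $P(xy;w)$ between two-element subsets and elements outside them. Call $(x,y,z;w)$ a \emph{cone} if $P(xy;w)$, $P(yz;w)$ and $P(xz;w)$ hold. The only axiom is that $c(xyz)$ extends $c(w)$ for every cone.

Let $\K_\tau$ be the category of $\tau$-structures and embeddings. The \emph{free union} of compatible structures gives the root colour to all new triples and adds no instances of $P$. Any two vertices of a cone lie in a common $P$-triple. So a cone in the free union of two $\tau$-structures lies in one of them, and $\K_\tau$ has amalgamation in all cardinalities. It is also closed under substructures and directed unions. It therefore has arbitrarily saturated homogeneous members, in which types are quantifier-free types. Let $M_\tau$ be the Fra\"iss\'e limit of its finite members, and put $G_\tau = \Aut(M_\tau)$.

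\begin{proposition}\label{trees}
If $\tau$ is well-founded, then $G_\tau$ is positive. Otherwise, no cofinal full subcategory of $\K_\tau$ is compact, and $G_\tau$ is not positive.
\end{proposition}
\begin{proof}
Suppose that $\tau$ is well-founded. Take the basis of $\Cont(G_\tau)$ with the one sort $M_\tau$, consisting of the relations defined from orbits by regular formulas. Renaming bound variables apart, we must show that a countable system of equations and orbit conditions is satisfiable in $M_\tau$ if all its finite parts are.

Identify the variables that the system forces to be equal through a chain of its conditions. Each orbit condition describes a finite $\tau$-structure on a set of variables, and these descriptions agree by finite satisfiability. Let $P$ hold only where some condition says so, and give the root colour to each variable without a prescribed colour. By finite satisfiability, every cone whose base has a prescribed colour obeys the axiom.

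Consider a triple $xyz$ without a prescribed colour. Any finitely many of the colours $c(w)$, for cones $(x,y,z;w)$, have a common extension, namely the colour of $xyz$ in a solution of a finite part of the system. So these colours form a chain, which is finite because $\tau$ is well-founded. Give $xyz$ its largest element, or the root if there is none. The result is a countable $\tau$-structure, and an embedding of it into $M_\tau$ solves the system. So the basis is cocompact, and $G_\tau$ is positive by Theorem \ref{main-topos} and Proposition \ref{group-criterion}.

Now let $(\eta_n)$ be an infinite branch of $\tau$, and let $\mathcal{S}$ be a cofinal full subcategory, which we may take to be closed under isomorphism. For $v \in \{x,y,z,w_0,w_1,\dots\}$, choose pairwise disjoint $M_v \in \mathcal{S}$ with $v \in M_v$ and $c(w_n) = \eta_n$. Consider the sets $s = \{u,v,w_n\}$, where $u$ and $v$ are distinct members of $\{x,y,z\}$. For each $s$, add $P(uv;w_n)$ to the free union of $M_u$, $M_v$ and $M_{w_n}$. The added triple lies in no cone, so this is a $\tau$-structure. Extend it to some $M_s \in \mathcal{S}$, using different new elements for different $s$.

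The diagram of inclusions $M_v \to M_s$ has no cocone, because the colour of $xyz$ would have to extend every $\eta_n$. We show that the part with $n \leq m$ has a cocone. Take the free union of the relevant $M_s$, but set $c(xyz) = \eta_m$. A cone that contains a new element of $M_s$ lies inside $M_s$. In any other cone, each of the three $P$-triples either lies in a single $M_v$ or is an added triple. These triples pairwise share two vertices, so either all lie in one $M_v$ or all are added. In the latter case the cone is $(x,y,z;w_n)$, which obeys the axiom. So the union is a $\tau$-structure, and it embeds in a member of $\mathcal{S}$. Hence $\mathcal{S}$ is not compact.

The points of $\Cont(G_\tau)$ are the $\tau$-structures with the extension property for finite substructures \cite{caramello-fraisse, caramello-galois}. They form a cofinal full subcategory of $\K_\tau$, which is therefore not compact. By Lemma \ref{ec-compact} and Proposition \ref{group-criterion}, $G_\tau$ is not positive.
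\end{proof}

\begin{proof}[Proof of Theorem \ref{main-group}]
Only the last assertion is not covered by Propositions \ref{group-criterion}, \ref{positive-examples} and \ref{metabelian}. The Fra\"iss\'e construction gives $M_\tau$, with underlying set $\N$, as a Borel function of $\tau$. Some element of $G_\tau$ sends a tuple $a$ to a tuple $b$ exactly when they have the same quantifier-free type. So $\tau \mapsto G_\tau$ is a Borel map into the Effros space of closed subgroups of $S_\infty$. By Proposition \ref{trees}, the inverse image of the set of positive groups is the set of well-founded trees, which is not analytic \cite[Theorem 27.1]{kechris}.
\end{proof}

\begin{question}
Proposition \ref{group-criterion} shows that the set of positive groups is $\mathbf{\Sigma}^1_2$. Is it $\mathbf{\Sigma}^1_2$-complete?
\end{question}

\subsection{Locally zero-dimensional toposes}
An object is \emph{zero-dimensional} if each of its subobjects is a union of complemented ones. It is \emph{locally zero-dimensional} if it is a union of zero-dimensional subobjects. A topos is locally zero-dimensional if it is generated by zero-dimensional objects. Kamsma and Wrigley ask whether all objects of such a topos are locally zero-dimensional \cite[Question 6.9]{KW}.
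\begin{proposition}
There is a coherent, locally zero-dimensional topos of the form $\Set[T^{\ec}]$ with an object that is not locally zero-dimensional.
\end{proposition}
\begin{proof}
Consider the first-order theory of a bijection $s$ without cycles and a unary predicate, in which every finite pattern of the predicate occurs along consecutive points. Its $\omega$-saturated models contain infinitely many $s$-orbits with each colouring. So, by back-and-forth, it eliminates quantifiers in the language with $s$ and $s^{-1}$, and its space of $1$-types is $2^\Z$.

Let $T$ be its Morleyisation. Then $\Set[T] = \Set[T^{\ec}]$ is coherent and locally zero-dimensional. For its sort $X$, the frame $\Sub(X)$ consists of the open subsets of $2^\Z$. Let $Y$ be the quotient of $X$ by the equivalence relation $\bigvee_{n \in \Z} y = s^n(x)$. Then $\Sub(Y)$ consists of the shift-invariant open sets.

Any two non-empty invariant open sets meet. So a non-zero $W \leq Y$ has no complemented subobjects other than $0$ and $W$. But $W$ contains a periodic point, and removing its orbit gives a subobject strictly between $0$ and $W$. Hence $Y$ has no non-zero zero-dimensional subobject.
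\end{proof}

\begin{thebibliography}{BYP07}
\bibitem[AR94]{AR} J. Ad\'amek and J. Rosick\'y. \emph{Locally Presentable and Accessible Categories}. Cambridge University Press, 1994.
\bibitem[BY03]{benyaacov} I. Ben-Yaacov. Positive model theory and compact abstract theories. \emph{J. Math. Log.} 3 (2003), 85--118.
\bibitem[BYP07]{BYP} I. Ben Yaacov and B. Poizat. Fondements de la logique positive. \emph{J. Symb. Log.} 72 (2007), 1141--1162.
\bibitem[Car14]{caramello-fraisse} O. Caramello. Fra\"iss\'e's construction from a topos-theoretic perspective. \emph{Log. Univers.} 8 (2014), 261--281.
\bibitem[Car16]{caramello-galois} O. Caramello. Topological Galois theory. \emph{Adv. Math.} 291 (2016), 646--695.
\bibitem[CV58]{craigvaught} W. Craig and R. L. Vaught. Finite axiomatizability using additional predicates. \emph{J. Symb. Log.} 23 (1958), 289--308.
\bibitem[DS76]{dowkerstrauss} C. H. Dowker and D. Strauss. Sums in the category of frames. \emph{Houston J. Math.} 3 (1976), 17--32.
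\bibitem[Gao98]{gao} S. Gao. On automorphism groups of countable structures. \emph{J. Symb. Log.} 63 (1998), 891--896.
\bibitem[Hay19]{haykazyan} L. Haykazyan. Spaces of types in positive model theory. \emph{J. Symb. Log.} 84 (2019), 833--848.
\bibitem[Hoc71]{hochster} M. Hochster. The minimal prime spectrum of a commutative ring. \emph{Canad. J. Math.} 23 (1971), 749--758.
\bibitem[Hru20]{hrushovski} E. Hrushovski. Beyond the Lascar group. Preprint, 2020.
\bibitem[Joh02]{elephant} P. T. Johnstone. \emph{Sketches of an Elephant: A Topos Theory Compendium}. Oxford University Press, 2002.
\bibitem[Kam23]{kamsma} M. Kamsma. Type space functors and interpretations in positive logic. \emph{Arch. Math. Logic} 62 (2023), 1--28.
\bibitem[KW24]{KW} M. Kamsma and J. Wrigley. Existentially closed models and locally zero-dimensional toposes. arXiv preprint, June 2024.
\bibitem[Kec95]{kechris} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.
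\bibitem[Kle52]{kleene} S. C. Kleene. Finite axiomatizability of theories in the predicate calculus using additional predicate symbols. \emph{Mem. Amer. Math. Soc.} 10 (1952), 27--68.
\bibitem[MR77]{makkaireyes} M. Makkai and G. E. Reyes. \emph{First Order Categorical Logic}. Lecture Notes in Mathematics 611, Springer, 1977.
\bibitem[She70]{shelah} S. Shelah. Finite diagrams stable in power. \emph{Ann. Math. Logic} 2 (1970), 69--118.
\bibitem[Sto48]{stone} A. H. Stone. Paracompactness and product spaces. \emph{Bull. Amer. Math. Soc.} 54 (1948), 977--982.
\end{thebibliography}

\end{document}
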